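\documentclass[pre,preprint]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Onsager regression and Gibbs statistics in a sheared granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temperature response and the energy fluctuations of a dilute gas of inelastic hard spheres or disks in steady uniform shear flow are investigated, without assuming a normal solution and without any closure approximation. For a finite interval of restitution coefficients $\alpha_0<\alpha<1$, it is proven that both decay with exactly the same rate, all rheological effects included. The two normalized functions are nevertheless different: to first order in $1-\alpha^2$, the non-hydrodynamic part of the correlation is twice that of the response. For any finite number of particles, the gas is shown to relax in the quasi-elastic limit to the canonical Gibbs distribution. Its energy then obeys detailed balance, and the regression law holds for perturbations of any size.
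\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

According to Onsager \cite{On31}, a spontaneous fluctuation of an equilibrium system relaxes, on average, like an imposed perturbation. A granular gas in steady uniform shear flow (USF) is a natural system in which to ask whether this survives out of equilibrium. The state is homogeneous and needs no thermostat, while its dynamics is irreversible and its rheology is non-Newtonian.

Brey, Maynar, and Garc\'{\i}a de Soria \cite{BMG12} expressed the decay rate of a temperature perturbation of this state through the generalized viscosity and cooling rate. They assumed that the relaxation is described by a normal solution of the Boltzmann equation, and observed in simulations that the energy time-correlation function decays with the same rate. A postulated Langevin equation had given the fluctuations to Navier-Stokes order \cite{BGM12}. The closest later work is Ref.\ \cite{GMB14}. There it is pointed out that correlations and perturbations evolve with the same linear operator, and the correlations of hard disks are computed by approximating its left eigenfunctions with quadratic polynomials. Recent work on relaxation at finite density also relies on a moment closure \cite{ITH26}, and the rigorous studies \cite{Ce01,CCDL25} concern the one-particle distribution of Maxwell models.

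The aim here is to decide the question for the hard-sphere collision kernel, with no closure. That the operator is common to both problems is not enough. It must be shown to have an isolated slow mode, and the fluctuations must be shown to excite it. This is done below for all $\alpha$ in an interval $(\alpha_0,1)$, and the leading deviation from the Onsager law is obtained exactly, Eq.\ (\ref{two}). The theory is then carried beyond the linear and Gaussian regime of Refs.\ \cite{BMG12,BGM12,GMB14}: for every particle number $N\geq2$, the complete stochastic dynamics of the energy is derived in the quasi-elastic limit, Eq.\ (\ref{FP}). Fluctuations are described throughout by the Kac collision process, on which the direct simulation Monte Carlo method is based \cite{Bi94}.

Several tools are borrowed. Perturbation from the elastic limit was used for the freely cooling gas by Mischler and Mouhot \cite{MM09}, and the operator splitting follows Ref.\ \cite{GMM17}. Gaussian fluctuations of the elastic Kac process go back to Uchiyama \cite{Uc83}, and the argument given here adapts those of Refs.\ \cite{No16,He19}. Diffusion of the slow variables of a weakly driven chaotic system is a known idea \cite{Ja92,BCKL13}, and gamma distributions have been fitted to the energy of driven granular gases \cite{Vi06}.

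The response is analyzed in Sec.\ \ref{s2} and the fluctuations of a large system in Sec.\ \ref{s3}. Finite systems are the subject of Sec.\ \ref{s4}, and Sec.\ \ref{s5} discusses the scope of the results. The technical estimates are proven in four appendices.

\section{Response to a change of temperature}
\label{s2}

Consider smooth hard disks ($d=2$) or spheres ($d=3$) of diameter $\sigma$ and number density $n$, in units such that the mass and $n\sigma^{d-1}$ equal one. A collision changes the peculiar velocities $v,w$ into
\begin{equation}
v'=v-\beta(g\cdot\omega)\omega,\qquad w'=w+\beta(g\cdot\omega)\omega,
\end{equation}
where $g=v-w$, $\omega$ is a unit vector, and $\beta=(1+\alpha)/2$. Let
\[
\epsilon=1-\alpha^2,\quad \langle\varphi,h\rangle=\int\varphi\,dh,\quad
\Delta\varphi=\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w).
\]
For shear rate $a$, the homogeneous Boltzmann equation reads
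\begin{equation}
\label{BE}
\partial_tf=aAf+Q(f,f),\qquad A=v_y\,\partial/\partial v_x,
\end{equation}
\begin{equation}
\langle\varphi,Q(F,F')\rangle=\frac12\int F(dv)F'(dw)\int d\omega\,(g\cdot\omega)_+\,\Delta\varphi .
\end{equation}
With $\vartheta(v)=v^2/d$ and $j(v)=v_xv_y$, the temperature $T=\langle\vartheta,f\rangle$ obeys
\begin{equation}
\label{bal}
\frac{dT}{dt}=-\frac{2a}{d}\langle j,f\rangle-\zeta T,\qquad
\zeta T=\frac{\epsilon}{4d}\int f(dv)f(dw)\int d\omega\,(g\cdot\omega)_+^3 .
\end{equation}
If $f$ is steady for the shear rate $a$, then $f_\lambda(v)=\lambda^{-d}f(v/\lambda)$ is steady for $\lambda a$. No generality is lost, therefore, by taking the steady temperature to be one and regarding $a$ as unknown.

The norms to be used are $\|h\|_k=\int[v]^k|h|(dv)$, with $[v]=1+|v|$. They verify
\begin{equation}
\label{bil}
\|Q(h,h')\|_k\leq C\|h\|_{k+1}\|h'\|_{k+1}.
\end{equation}
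The functions with finite norm form the space $L^1_k$, and the even signed measures of zero mass and finite norm form the space $\mathcal X_k$. The letters $C,c,\kappa$ denote positive constants independent of $\epsilon$, and $\simeq$ means that the ratio of both sides tends to one as $\epsilon\to0$.

Some equilibrium quantities will be needed. Let $M$ be the Maxwellian of unit temperature and $L_0$ the elastic linearized collision operator, which is self-adjoint in $L^2(M^{-1})$. Define $j_t(v)=\langle j,e^{tL_0}\delta_v\rangle$, so that $j_tM=e^{tL_0}(jM)$, and
\begin{equation}
G(t)=\langle j_t,jM\rangle,\qquad \eta_0=\int_0^\infty G(s)\,ds,\qquad \chi_t=\int_t^\infty j_s\,ds,
\end{equation}
\begin{equation}
\label{Psi}
\Psi(t)=\frac1{\eta_0}\int_t^\infty(s-t)\,G(s)\,ds .
\end{equation}
Thus $G$ is the equilibrium stress autocorrelation function and $\eta_0$ the exact elastic viscosity.

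In Appendix \ref{aB}, an even steady solution $f\geq0$ of Eq.\ (\ref{BE}), with unit mass and temperature, is constructed for every small enough $\epsilon>0$. This is the reference state from now on. It satisfies
\begin{equation}
\label{st}
\|f-M\|_{20}\leq C\sqrt\epsilon,\qquad
\|a^{-1}Q(f,f)-jM\|_3\to0,\qquad
\zeta\simeq\frac{2\eta_0a^2}{d}\simeq\zeta_0\epsilon,
\end{equation}
with $\zeta_0=2\pi^{(d-1)/2}/[d\,\Gamma(d/2)]$.

Small perturbations evolve with $L=aA+2Q(f,\cdot)$. It is shown in Appendix \ref{aA} that on $\mathcal X_3$ there is a rank-one projector $P$, commuting with $e^{tL}$, such that
\begin{equation}
\label{spl}
e^{tL}P=e^{-\gamma t}P,\qquad \|e^{tL}(1-P)\|\leq Ce^{-\kappa t}.
\end{equation}
Here $\gamma$ is real and tends to zero with $\epsilon$. Its sign is determined below. The eigenfunction $\psi$, normalized by $\langle\vartheta,\psi\rangle=1$, tends to $\psi_0=(v^2-d)M/2$. Moreover, there is a uniformly bounded operator $J:\mathcal X_3\to\mathcal X_4$ such that
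\begin{equation}
\label{J}
h=\langle\vartheta,h\rangle\psi+JLh
\end{equation}
for all $h\in\mathcal X_3$ in the domain of $L$.

The odd part of a perturbation does not affect the temperature to linear order. Hence, for any $h$ of zero mass, $\delta T(t)=\langle\vartheta_t,h\rangle$, where
\begin{equation}
\label{dec}
\vartheta_t(v)\equiv\langle\vartheta,e^{tL}\hat\delta_v\rangle=e^{-\gamma t}\xi(v)+r_t(v),\qquad
\hat\delta_v=\tfrac12(\delta_v+\delta_{-v})-\delta_0 .
\end{equation}
The two terms come from $P$ and $1-P$, respectively, and $\xi=\vartheta-r_0$. Linearization of Eq.\ (\ref{bal}) gives
\begin{equation}
\label{lbal}
\frac{d}{dt}\langle\vartheta,e^{tL}h\rangle=-\Big\langle\frac{2a}{d}j+\epsilon b,\,e^{tL}h\Big\rangle,\qquad
b(v)=\frac1{2d}\int f(dw)\int d\omega\,(g\cdot\omega)_+^3 .
\end{equation}
Integrating this relation for $h=(1-P)\hat\delta_v$ yields
\[
r_t(v)=\int_t^\infty\Big\langle\frac{2a}{d}j+\epsilon b,\,e^{sL}(1-P)\hat\delta_v\Big\rangle ds .
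\]
Now $\langle j,\psi\rangle\to0$, while $\langle j,e^{sL}\hat\delta_v\rangle\to j_s(v)$ locally uniformly. The latter follows from Appendix \ref{aA}, since $j_s(0)=0$ by reflection symmetry. Equation (\ref{spl}) and dominated convergence then give
\begin{equation}
\label{r}
|r_t(v)|\leq Ca\,e^{-\kappa t}[v]^3,\qquad \frac{r_t(v)}{a}\to\frac2d\,\chi_t(v),
\end{equation}
locally uniformly in $t$ and $v$.

Suppose that at $t=0$ all the peculiar velocities are multiplied by $\lambda$. The normalized perturbation is $h_\lambda=(f_\lambda-f)/(\lambda^2-1)$, and $\langle\vartheta,h_\lambda\rangle=1$. Since $\lambda aAf_\lambda+Q(f_\lambda,f_\lambda)=0$,
\[
Lh_\lambda=\frac{Q(f_\lambda,f_\lambda)}{\lambda(\lambda+1)}-Q(f_\lambda-f,h_\lambda).
\]
As $\lambda\to1$, $\|f_\lambda-f\|_4\to0$. Equations (\ref{bil}) and (\ref{J}) then imply that $h_\lambda$ converges in $\mathcal X_4$ to a function $h_1$ with
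\begin{equation}
\label{h1}
Lh_1=\tfrac12Q(f,f),\qquad\langle\vartheta,h_1\rangle=1 .
\end{equation}
The response function is $R(t)=\lim_{\lambda\to1}\delta T(t)/\delta T(0)=\langle\vartheta_t,h_1\rangle$, the linearization being justified by Eq.\ (\ref{tay}). Because $d\langle r_t,h_1\rangle/dt=\langle r_t,Lh_1\rangle$,
\begin{equation}
\label{R}
R(t)=[1+\rho_R(0)]e^{-\gamma t}-\rho_R(t),\qquad
\rho_R(t)=\frac12\int_t^\infty\langle r_s,Q(f,f)\rangle\,ds .
\end{equation}
Pairing Eq.\ (\ref{h1}) with $\xi$, and using $\langle\vartheta,Q(f,f)\rangle=-\zeta$, leads to the exact expression
\begin{equation}
\gamma=\frac{\zeta+\langle r_0,Q(f,f)\rangle}{2[1+\rho_R(0)]}.
\end{equation}
By Eqs.\ (\ref{st}) and (\ref{r}), $\langle r_s,Q(f,f)\rangle/\zeta\to\eta_0^{-1}\int_s^\infty G$. The following has been proven.

\medskip
\noindent\textbf{Result 1.} \emph{There is $\alpha_0<1$ such that, for $\alpha_0<\alpha<1$, Eqs.\ (\ref{spl}) and (\ref{R}) hold with $0<\gamma<\kappa$ and $|\rho_R(t)|\leq C\epsilon e^{-\kappa t}$. As $\alpha\to1$, $\gamma\simeq\zeta$ and $\rho_R(t)/\zeta\to\Psi(t)/2$, uniformly in $t$.}
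\medskip

The rate $\gamma$ is an exact eigenvalue, so it contains the rheological effects to all orders. To exhibit them, put $h=\psi$ in Eq.\ (\ref{lbal}). This shows that $\gamma$ is the derivative of $(2a/d)P_{xy}+\zeta T$ with respect to $T$ along the line $f+(T-1)\psi$, where $P_{xy}$ is the average of $j$. With $a^*=a/\sqrt{2T}$, $P_{xy}=-T\eta^*a^*$, and $\zeta=\sqrt{2T}\zeta^*$, it becomes
\begin{equation}
\label{rheo}
\frac{\gamma}{\sqrt2}=\zeta^*+\frac{a^{*3}}{d}\frac{\partial\eta^*}{\partial a^*}-\frac{a^*}{2}\frac{\partial\zeta^*}{\partial a^*}.
\end{equation}
This is the formula of Ref.\ \cite{BMG12}, the factor $\sqrt2$ being due to the time unit. The normal solution assumed there has been replaced by the eigenfunction $\psi$, whose existence is proven.

\section{Regression of spontaneous fluctuations}
\label{s3}

In the Kac process, $N$ velocities evolve between collisions as $\dot v_{i,x}=-av_{i,y}$, and each pair collides at the rate $N^{-1}(g\cdot\omega)_+d\omega$. Let the initial velocities be independent with distribution $f$, and let $\mu_t=N^{-1}\sum_i\delta_{v_i(t)}$. It is proven in Appendix \ref{aC} that, as $N\to\infty$, the finite-dimensional distributions of $\sqrt N\,[\langle\vartheta,\mu_t\rangle-1]$ converge to those of a centered Gaussian process $X$, with
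\begin{equation}
\label{cov}
\mathbb E[X(t_0)X(t_0+t)]=\mathrm{Cov}_f(\vartheta_{t_0},\vartheta_{t_0+t})+\int_0^{t_0}\mathcal N(\vartheta_s,\vartheta_{s+t})\,ds,
\end{equation}
\begin{equation}
\label{noise}
\mathcal N(\varphi,\varphi')=\frac12\int f(dv)f(dw)\int d\omega\,(g\cdot\omega)_+\,\Delta\varphi\,\Delta\varphi' .
\end{equation}
Since $\gamma>0$, the first term in Eq.\ (\ref{cov}) vanishes for $t_0\to\infty$, and the second one tends to the steady correlation function $C_T(t)$. Substitution of Eq.\ (\ref{dec}) gives
\begin{equation}
\label{CT}
C_T(t)=\left[\frac{\mathcal N(\xi,\xi)}{2\gamma}+\int_0^\infty e^{-\gamma s}\mathcal N(r_s,\xi)\,ds\right]e^{-\gamma t}
+\int_0^\infty\mathcal N(\vartheta_s,r_{s+t})\,ds .
\end{equation}

It must be checked that the square bracket does not vanish. The energy loss in a collision gives $\Delta\vartheta=-\epsilon(g\cdot\omega)^2/(2d)$, which is of order $a^2$. Therefore, by Eq.\ (\ref{r}),
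\[
|\Delta\xi|+|\Delta\vartheta_s|\leq Ca\,([v]+[w])^3,\qquad
\frac{\Delta\xi}{a}\to-\frac2d\Delta\chi_0,\qquad
\frac{\Delta\vartheta_s}{a}\to\frac2d\Delta(\chi_s-\chi_0),
\]
with elastic collisions in the limits. It follows that the integral inside the bracket is $O(\epsilon)$ and that the last integral in Eq.\ (\ref{CT}) is $O(\epsilon e^{-\kappa t})$. These bounds, together with $\|f-M\|_7\to0$, also allow limits to be taken under the integrals.

For $\alpha=1$ and $f=M$, the usual symmetrization turns Eq.\ (\ref{noise}) into $\mathcal N_0(\varphi,\varphi')=-2\langle\varphi,L_0(\varphi'M)\rangle$. As $L_0(\chi_uM)=-j_uM$,
\begin{equation}
\mathcal N_0(\chi_s,\chi_u)=2\int_{s+u}^\infty G(s')\,ds' .
\end{equation}
In particular, $\mathcal N(\xi,\xi)\simeq8\eta_0a^2/d^2$. Since $\gamma\simeq2\eta_0a^2/d$, the bracket tends to $2/d$. The last term of Eq.\ (\ref{CT}), divided by $a^2$, tends to
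\begin{equation}
\frac8{d^2}\int_0^\infty ds\left(\int_{2s+t}^\infty G-\int_{s+t}^\infty G\right)=-\frac{4\eta_0}{d^2}\Psi(t).
\end{equation}
Increasing $\alpha_0$ if necessary, the conclusion is as follows.

\medskip
\noindent\textbf{Result 2.} \emph{For $\alpha_0<\alpha<1$,}
\begin{equation}
\frac{C_T(t)}{C_T(0)}=[1+\rho_C(0)]e^{-\gamma t}-\rho_C(t),\qquad|\rho_C(t)|\leq C\epsilon e^{-\kappa t},
\end{equation}
\emph{with a positive amplitude and the same $\gamma$ as in Result 1. As $\alpha\to1$, $C_T(0)\to2/d$ and $\rho_C(t)/\zeta\to\Psi(t)$. Consequently, uniformly in $t\geq0$,}
\begin{equation}
\label{two}
\frac{C_T(t)}{C_T(0)}-e^{-\gamma t}
=2\left[R(t)-e^{-\gamma t}\right]+o(\epsilon)
=\zeta\left[\Psi(0)e^{-\gamma t}-\Psi(t)\right]+o(\epsilon).
\end{equation}

The Onsager postulate is thus exact for the asymptotic rate, but it fails as an identity between functions. The failure can be bounded from below. By self-adjointness, $G(t)=\overline{e^{-zt}}$, where the bar is an average over a probability distribution of rates $z>0$. Its mean is the familiar first Sonine frequency, $\overline z=-G'(0)=8\pi^{(d-1)/2}/[(d+2)\Gamma(d/2)]$. Jensen's inequality gives $\Psi(0)=\overline{z^{-2}}/\overline{z^{-1}}\geq1/\overline z$, and so
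\begin{equation}
\lim_{t\to\infty}\frac{C_T(t)}{C_T(0)R(t)}=1+\frac{\zeta\Psi(0)}2+o(\epsilon)
\geq1+\frac{d+2}{8d}(1-\alpha^2)+o(\epsilon).
\end{equation}
A comparison of fitted decay rates, as made in Ref.\ \cite{BMG12}, is insensitive to this difference.

\section{Small systems and large fluctuations}
\label{s4}

The limit $C_T(0)\to2/d$ is the canonical value of the variance. It will now be shown that the whole distribution becomes canonical, whatever the number of particles.

Fix $N\geq2$ and restrict $V=(v_1,\dots,v_N)$ to the invariant subspace of zero total momentum. Its dimension is $2p$, with $p=d(N-1)/2$. In this section the velocity unit is fixed by $a=\sqrt\epsilon$. The probability density $\varrho(V,t)$ obeys
\begin{equation}
\label{ME}
\partial_t\varrho=(aA_N+W_\alpha)\varrho,\qquad
W_\alpha\varrho=\frac1{2N}\sum_{i<l}\int d\omega\,|g_{il}\cdot\omega|\left[\alpha^{-2}\varrho\circ b_{il}^{-1}-\varrho\right],
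\end{equation}
where $A_N=\sum_iv_{i,y}\partial/\partial v_{i,x}$, $g_{il}=v_i-v_l$, and $b_{il}$ is the linear map describing the collision.

Let $E=V^2/2$ and $\Sigma=A_NE=\sum_ij(v_i)$. According to Appendix \ref{aD}, $-W_1$ is positive and has a bounded inverse on the square integrable functions of zero mean on an energy shell. Moreover, the zero-mean solution $U$ of $-W_1U=\Sigma$ has square integrable first derivatives there. It is homogeneous of degree one. Two positive constants are then defined by the shell averages
\begin{equation}
\langle\Sigma U\rangle_E=D_NE^{3/2},\qquad
\Big\langle\frac1{4N}\sum_{i<l}\int d\omega\,(g_{il}\cdot\omega)_+^3\Big\rangle_E=Z_NE^{3/2}.
\end{equation}

Take $\varrho=\varrho(E)\in C_c^\infty(0,\infty)$ and $\varrho_1=\varrho'(E)U$, so that $A_N\varrho+W_1\varrho_1=0$. The maps $b_{il}^{-1}$ differ from the elastic ones by $O(\epsilon)$, and $\varrho_1$ has compact support and an integrable gradient. Hence $(W_\alpha-W_1)\varrho_1=O(\epsilon)$ in $L^1$. Also, Taylor expansion gives $W_\alpha\varrho=\epsilon W'\varrho+O(\epsilon^2)$, which defines $W'$. For any smooth $\varrho_2$ of compact support it follows that, in $L^1$,
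\begin{equation}
\label{cor}
\epsilon^{-1}(aA_N+W_\alpha)(\varrho+a\varrho_1+\epsilon\varrho_2)\to A_N\varrho_1+W'\varrho+W_1\varrho_2 .
\end{equation}
By the invertibility of $W_1$, $\varrho_2$ can be chosen to make the right hand side arbitrarily close to the shell average of $A_N\varrho_1+W'\varrho$. To compute that average, multiply by a smooth function $u(E)$. Integrating by parts, and recalling that a collision lowers $E$ by $\epsilon(g\cdot\omega)^2/4$, one finds
\[
\int u\,(A_N\varrho_1+W'\varrho)\,dV=-\int u'E^{3/2}(D_N\varrho'+Z_N\varrho)\,dV .
\]
Since $dV\propto E^{p-1}dE$, the average is the right hand side of the Fokker-Planck equation
\begin{equation}
\label{FP}
\frac{\partial\varrho}{\partial s}=D_NE^{1-p}\frac{\partial}{\partial E}\left[E^{p+1/2}\left(\frac{\partial\varrho}{\partial E}+\frac{\varrho}{T_N}\right)\right],\qquad T_N=\frac{D_N}{Z_N},
\end{equation}
where $s=\epsilon t$. Equivalently, $x=E/T_N$ is a diffusion process with generator
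\begin{equation}
\mathcal L=\Omega_N\,x^{1-p}e^{x}\frac{\partial}{\partial x}\,x^{p+1/2}e^{-x}\frac{\partial}{\partial x},\qquad\Omega_N=Z_N\sqrt{T_N}.
\end{equation}

To pass from generators to solutions, the Trotter-Kurtz theorem is used (Ref.\ \cite{EK86}, Theorem 1.6.1). It states that contraction semigroups converge if each element of a core of the limit generator can be approximated together with its image under the generator. Equation (\ref{cor}) provides the approximation, so it remains to see that $C_c^\infty(0,\infty)$ is a core in $L^1$. By the Hahn-Banach theorem, this is so if $\mathcal Lu=u$ has no bounded solution other than zero. The coordinate $y$ defined by $dy=x^{-p-1/2}e^xdx$ ranges over the whole real line, so the diffusion reaches neither $0$ nor $\infty$. In this coordinate the equation reads $u_{yy}=m(y)u$ with $m>0$. Then $u^2$ is convex and bounded, hence constant, and $u=0$.

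The generator $\mathcal L$ is symmetric with respect to the weight $x^{p-1}e^{-x}/\Gamma(p)$. With brackets denoting averages over this weight, its quadratic form is $\Omega_N\langle x^{3/2}u_x^2\rangle$. In the variable $z=\sqrt x$ the weight is $e^{-\phi(z)}$, with
\[
\phi''=2+\frac{2p-1}{z^2}\geq\frac{4\sqrt{p-1/2}}{z}.
\]
The Brascamp-Lieb inequality \cite{BL76}, $\mathrm{Var}\,u\leq\langle u_z^2/\phi''\rangle$, and the identity $x^{3/2}u_x^2=zu_z^2/4$ show that the spectral gap is at least $\Omega_N\sqrt{p-1/2}$.

Let $\gamma_N$ be the exponential decay rate of the steady energy correlation function of the diffusion. It is the lowest point of the spectral measure of $x-p$, and so it is not smaller than the gap. Since $x-p$ is not an eigenfunction, $\gamma_N$ is strictly below its Rayleigh quotient,
\[
\zeta_N=\Omega_N\frac{\langle x^{3/2}\rangle}{p}=\Omega_N\frac{\Gamma(p+3/2)}{\Gamma(p+1)}\leq\Omega_N\sqrt{p+1}.
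\]
Note that $\zeta_N=Z_N\langle E^{3/2}\rangle/\langle E\rangle$ is the mean cooling rate on the scale $s$.

\medskip
\noindent\textbf{Result 3.} \emph{Let $d=2$ or $3$ and $N\geq2$, and let the initial probability density be any function of $E$. As $\alpha\to1$, the solution of Eq.\ (\ref{ME}) at time $s/\epsilon$ converges in $L^1$ to that of Eq.\ (\ref{FP}), uniformly for bounded $s$. The limit dynamics obeys detailed balance and relaxes to the Gibbs distribution $\varrho\propto e^{-E/T_N}$. Moreover,}
\begin{equation}
\sqrt{\frac{d(N-1)-1}{d(N-1)+2}}\leq\frac{\gamma_N}{\zeta_N}<1 .
\end{equation}

By the Markov property, the joint distributions of the energy at several times converge as well. Detailed balance implies that, in the limit, a fluctuation of any size builds up as the time reverse of its decay.

The regression law also extends to finite amplitudes. Multiplying the velocities by any $\lambda>0$ changes $T_N$ into $\lambda^2T_N$ in the Gibbs distribution, which amounts to reweighting it. Thus, for the limit process,
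\begin{equation}
\label{nl}
\mathbb E_\lambda[u(x_s)]=\lambda^{-2p}\,\mathbb E\left[u(x_s)\,e^{(1-\lambda^{-2})x_0}\right].
\end{equation}
The left hand side is the nonlinear response, and the right hand side is a steady correlation function. For $u=x$, differentiation at $\lambda=1$ shows that the linear response equals the normalized energy correlation at all times, although neither is a single exponential.

\section{Final comments}
\label{s5}

It has been proven that a weakly inelastic sheared gas has a single slow temperature mode, whose rate is given by Eq.\ (\ref{rheo}) and also governs the decay of the energy correlations. The stronger statement, that response and correlation coincide, is true in the quasi-elastic limit for any number of particles, where it follows from the emergence of Gibbs statistics. For a large system it is violated at first order in the inelasticity, by an amount fixed by the equilibrium stress autocorrelation function.

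The limits of the analysis should be stated. No numerical value of $\alpha_0$ has been obtained, so nothing is claimed about the strong inelasticities also simulated in Ref.\ \cite{BMG12}. The collisions are stochastic, and spatial inhomogeneities are excluded. Finally, the long-time limit is taken after $N\to\infty$ in Sec.\ \ref{s3} and after $\alpha\to1$ in Sec.\ \ref{s4}.

The Gibbs form arises because heating and cooling both scale as $E^{3/2}$. Hard particles have no energy scale at any density, so Result 3 may be expected to hold for the deterministic dynamics of dense systems too. That extension remains open.

\appendix

\section{The linearized equation}
\label{aA}

Fix $k\geq3$. In this appendix $L=aA+2Q(F,\cdot)$, where $F$ is any probability measure with $\|F\|_{k+1}<\infty$. Write $L=aA-\nu+K$, with
\[
\nu(v)=\int F(dw)\,d\omega\,(g\cdot\omega)_+,\qquad
\langle\varphi,K\delta_v\rangle=\int F(dw)\,d\omega\,(g\cdot\omega)_+[\varphi(v')+\varphi(w')-\varphi(w)].
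\]

\emph{Moments.} One has $|v'-w|=s_1|g|$ and $|w'-w|=s_2|g|$, where $s_1,s_2$ depend only on $\alpha$ and on the angle between $g$ and $\omega$, and $s_1^2+s_2^2\leq1$. The angular average of $s_1^k+s_2^k$ is therefore smaller than one, uniformly in $\alpha$. For $|v|\geq|w|$, use $[v']\leq s_1[v]+2[w]$, $[w']\leq s_2[v]+2[w]$, and $[v]-[w]\leq|g|\leq2[v]$. After symmetrization, the Povzner inequality follows:
\begin{equation}
\label{pov}
\int d\omega\,(g\cdot\omega)_+\Delta[\,\cdot\,]^k\leq-c\left([v]^{k+1}+[w]^{k+1}\right)+C\left([v]^k[w]+[v][w]^k\right).
\end{equation}
Consequently,
\begin{equation}
\label{pk}
\|K\delta_v\|_k-\nu(v)[v]^k\leq C[v]^k-c[v]^{k+1}.
\end{equation}
The shear changes $[v]^k$ at a relative rate not larger than $k|a|$. Hence the solutions of $\partial_th=Lh+u$ verify
\begin{equation}
\label{apr}
\|h_t\|_k+c\int_0^t\|h_s\|_{k+1}ds\leq\|h_0\|_k+\int_0^t\left(C\|h_s\|_k+\|u_s\|_k\right)ds .
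\end{equation}
This gives uniqueness among the solutions for which the left hand side is finite. It also gives existence, because it bounds the partial sums of the Dyson series in $K$ with the kernel replaced by its absolute value. All this remains true if $F$ depends on time.

\emph{Continuity.} Let $F\in L^1_{k+1}$. At a fixed angle between $g$ and $\omega$, the vectors $v-v'$ and $v-w'$ are obtained from $g$ by a dilation and a deflection through a fixed angle, with uniform azimuth. The dilation factors are nonzero for almost every angle. Translations, dilations, and such deflections act strongly continuously on $L^1$. Therefore $K\delta_v\in L^1_k$ depends continuously on $(v,\alpha,F)$. This is seen first for $F$ of compact support, and then in general from $\|K\delta_v\|_k\leq C[v]^{k+1}\|F\|_{k+1}$.

By Eq.\ (\ref{apr}), the domain of $L$ in $L^1_k$ is $\{h\in L^1_{k+1}:aAh\in L^1_k\}$. Truncation and mollification show that $C_c^\infty$ is a core. On this core $Lh$ is continuous in $(a,\alpha,F)$. By the Trotter-Kato theorem, so is $e^{tL}h$ for every $h\in L^1_k$, locally uniformly in $t$. For a point mass,
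\[
e^{tL}\delta_v=e^{-\int_0^t\nu}\delta_{v(t)}+\int_0^te^{-\int_0^s\nu}\,e^{(t-s)L}K\delta_{v(s)}\,ds,
\]
where $v(s)$ is the collisionless trajectory, along which $\nu$ is evaluated. Thus $\langle\varphi,e^{tL}\delta_v\rangle$ is jointly continuous in $(t,v,a,\alpha,F)$ for continuous $\varphi=O([v]^k)$.

\emph{The slow mode.} Let $F$ be even, and let $(a,\alpha,F)$ be close to $(0,1,M)$, with $F$ measured in $L^1_{k+1}$. Call $\nu_0>0$ the minimum of $\nu$ for $F=M$. Choose $v_c$ so that the right hand side of Eq.\ (\ref{pk}) is below $-\nu_0[v]^k$ for $|v|>v_c$. By continuity, the ball $|v|\leq v_c$ can be divided into finitely many cells $I_i$, with fixed functions $u_i\in C_c^\infty$, so that $\|K\delta_v-u_i\|_k\leq\nu_0/4$ for $v\in I_i$ and all nearby parameters.

Put $K^\flat h=\sum_ih(I_i)u_i$ and $B=L-K^\flat$. When $\nu\geq3\nu_0/4$ and $k|a|\leq\nu_0/4$, the argument leading to Eq.\ (\ref{apr}) gives $\|e^{tB}\|\leq e^{-\nu_0t/4}$. Moreover,
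\begin{equation}
\label{duh}
e^{tL}=e^{tB}+\int_0^te^{(t-s)L}K^\flat e^{sB}\,ds .
\end{equation}
Let $P_0$ be the projector onto the null space of $L_0$. Since $L_0$ has a spectral gap in $L^2(M^{-1})$ \cite{BM05}, each $\|(1-P_0)e^{tL_0}u_i\|_k$ decays exponentially. In Eq.\ (\ref{duh}), $e^{(t-s)L}$ acts only on the $u_i$. Hence, for fixed $t$ and $(a,\alpha,F)\to(0,1,M)$,
\[
\limsup\|(1-P_0)e^{tL}\|\leq Ce^{-ct}.
\]
On $\mathcal X_k$, $P_0=\psi_0\langle\vartheta,\cdot\rangle$, and Eq.\ (\ref{lbal}) gives $\|P_0e^{tL}-P_0\|\to0$.

It follows that $\|e^{t_0L}-P_0\|$ can be made arbitrarily small on $\mathcal X_k$, by choosing first $t_0$ and then the neighborhood. The Riesz projector $P$ of $e^{t_0L}$ for the circle $|z-1|=1/2$ is then close to $P_0$ and has rank one, while $\|e^{t_0L}(1-P)\|\leq1/2$. It commutes with the semigroup, which is real and so acts on its range as $e^{-\gamma t}$ with real $\gamma$. This proves Eq.\ (\ref{spl}) on $\mathcal X_k$, with $\gamma\to0$ and $\psi\to\psi_0$. As $P=\lim_{t\to\infty}e^{\gamma t}e^{tL}$, it depends on neither $t_0$ nor $k$. It preserves $L^1_k$ and is strongly continuous there in the parameters.

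Finally, define
\[
Ju=\tilde u-\langle\vartheta,\tilde u\rangle\psi,\qquad\tilde u=-\int_0^\infty e^{sL}(1-P)u\,ds .
\]
Equations (\ref{spl}) and (\ref{apr}) give $\|\psi\|_{k+1}\leq C$ and $\|Ju\|_{k+1}\leq C\|u\|_k$. By construction, $\langle\vartheta,Ju\rangle=0$ and $LJu-u$ is a multiple of $\psi$. For $u=Lh$ it is $\tilde u=(1-P)h$, which proves Eq.\ (\ref{J}).

\section{The steady state}
\label{aB}

Apply Appendix \ref{aA} with $F=M$, $k=20$, and $0\leq a\leq c_1\sqrt\epsilon$, where $2\eta_0c_1^2/d>\zeta_0$. It is $AM=-jM$, and
\[
Q(M,M)=M(v)\int dw\,d\omega\,(g\cdot\omega)_+M(w)\left[\alpha^{-2}e^{-(\alpha^{-2}-1)(g\cdot\omega)^2/4}-1\right]
\]
is $O(\epsilon)$ in every norm $\|\cdot\|_k$. By Eq.\ (\ref{bil}), the equation
\[
h=J\left[a\,jM-Q(M,M)-Q(h,h)\right]
\]
is solved by contraction in a ball $\|h\|_{21}\leq C\sqrt\epsilon$ of even integrable functions of zero mass. The map also contracts the norm $\|\cdot\|_{20}$, by Appendix \ref{aA} with $k=19$. The strong continuity of $J$ then shows that, in this norm, $h$ is continuous in $a$ and $h=-a\chi_0M+o(\sqrt\epsilon)$, uniformly in $a$.

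The function $f=M+h$ has unit mass and temperature, and $aAf+Q(f,f)$ is a multiple of $\psi$. By Eq.\ (\ref{bal}), the coefficient is
\[
-\frac{2a}d\langle j,h\rangle-\zeta=\frac{2\eta_0a^2}{d}-\zeta_0\epsilon+o(\epsilon).
\]
It changes sign in the interval of $a$ considered, so it vanishes at some point. This gives a steady solution. Equation (\ref{st}) follows, since $L_0(\chi_0M)=-jM$.

To prove that $f\geq0$, write $f=f_+-f_-$ and $\nu f-aAf=Q^+(f,f)$, where $Q^+$ is the gain term and $\nu$ is computed with $f$. Use $Q^+(f,f)\geq-2Q^+(f_+,f_-)$, multiply by $-[v]^k$, and integrate over $\{f<0\}$. The result is
\begin{equation}
\label{pos}
\int(\nu-ka)[v]^kf_-\,dv\leq\int\left\|1_{\{f<0\}}\,2Q^+(f_+,\delta_v)\right\|_kf_-(v)\,dv .
\end{equation}
Outside a fixed large ball, the coefficient of $f_-$ is strictly smaller on the right than on the left, by Eq.\ (\ref{pov}) and $\|f_-\|_{k+1}\to0$. Inside the ball, the coefficient on the left exceeds $\nu_0/2$, while that on the right tends to zero uniformly. Indeed, the functions $Q^+(M,\delta_v)$ form a compact subset of $L^1_k$, $f_+\to M$ in $L^1_{k+1}$, and $1_{\{f<0\}}\to0$ locally in measure. Therefore Eq.\ (\ref{pos}) forces $f_-=0$ for small $\epsilon$.

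\section{Gaussian limit of the fluctuations}
\label{aC}

Here $\alpha$ and a finite time interval are fixed, and constants may depend on them. The energy grows at most as $e^{at}$, both for Eq.\ (\ref{BE}) and along each realization of the Kac process. By Eq.\ (\ref{pov}), $e^{-Ct}\|\mu_t\|_{20}$ is then a supermartingale, with $C$ determined by the initial energy. Thus the event $\mathcal G=\{\sup_s\|\mu_s\|_{20}\leq H\}$ has probability arbitrarily close to one for large $H$, uniformly in $N$. It is enough to work on $\mathcal G$.

Let $\Phi_t$ be the flow of Eq.\ (\ref{BE}) on probability measures with finite $\|\cdot\|_{20}$. It is constructed as usual by truncating the collision rate, and Eq.\ (\ref{pov}) keeps that norm bounded. The difference $\delta$ of two solutions obeys the linear equation of Appendix \ref{aA}, with $F$ equal to their mean. It also obeys the equation linearized around one of them, with source $Q(\delta,\delta)$. Two applications of Eq.\ (\ref{apr}) show that, for $3\leq q\leq7$ and on sets bounded in $\|\cdot\|_{20}$, the flow is unique and Lipschitz in $\|\cdot\|_{q}$ and $\|\cdot\|_{q+1}$, and
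\begin{equation}
\label{tay}
\|\Phi_t\mu'-\Phi_t\mu-D\Phi_t(\mu)(\mu'-\mu)\|_q\leq C\|\mu'-\mu\|_{q+1}^2 .
\end{equation}

The basic estimate is that, for $|S(v,w)|\leq[v]^7[w]^7$,
\begin{equation}
\label{lln}
\mathbb E\left[1_{\mathcal G}\,\langle S,\mu_t\otimes\mu_t-f\otimes f\rangle^2\right]\leq C/N .
\end{equation}
To prove it, set $\mathcal V_s(\mu)=\langle S,(\Phi_{t-s}\mu)^{\otimes2}\rangle$. The quantity of interest is $\mathcal V_t(\mu_t)-\mathcal V_0(f)$, and it is telescoped in two stages.

First, $f$ is changed into $\mu_0$ by $N$ increments $Y=(\delta_{v_i(0)}-f)/N$. They are independent and centered, with $\mathbb E\|Y\|_8^2\leq C/N^2$.

Second, time is advanced in steps $\tau$. Since $\mathcal V_s=\mathcal V_{s+\tau}\circ\Phi_\tau$, the argument of $\mathcal V_{s+\tau}$ changes by $Y=\mu_{s+\tau}-\Phi_\tau\mu_s$. Condition on a past with $\|\mu_s\|_{20}\leq H$. The expansions of $\mathbb E\mu_{s+\tau}$ and $\Phi_\tau\mu_s$ around collisionless motion agree to first order in the collision operator, so $\|\mathbb EY\|_7\leq C_N\tau^2$. A collision changes $\mu$ by at most $C([v]+[w])^8/N$ in $\|\cdot\|_8$, so $\mathbb E\|Y\|_8^2\leq C\tau/N+C_N\tau^2$.

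On $\mathcal G$ all the intermediate measures have bounded moments. By Eq.\ (\ref{tay}), each increment of $\mathcal V$ is then a bounded linear functional of $Y$, determined by the past, plus $O(\|Y\|_8^2)$. Stop the sum $\Lambda_1$ of the linear terms when the moment bound fails. For $\tau\to0$, orthogonality of martingale increments gives $\mathbb E\Lambda_1^2\leq C/N$, and the sum $\Lambda_2$ of the remainders has $\mathbb E[1_{\mathcal G}|\Lambda_2|]\leq C/N$. On $\mathcal G$ the total $\Lambda_1+\Lambda_2$ is bounded, so its square is at most $4\Lambda_1^2+C|\Lambda_2|$. This proves Eq.\ (\ref{lln}), which includes linear observables as the case $S=S(v)$.

Let $\mathcal M$ be the compensated jump part of $\mu$. Duhamel's formula reads
\begin{equation}
\label{rep}
\langle\vartheta,\mu_t-f\rangle=\langle\vartheta_t,\mu_0-f\rangle+\int_0^t\langle\vartheta_{t-s},d\mathcal M_s\rangle+\int_0^t\langle S_{t-s},(\mu_s-f)^{\otimes2}\rangle\,ds,
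\end{equation}
with $S_u=\frac12\int d\omega\,(g\cdot\omega)_+\Delta\vartheta_u$. This kernel is continuous and $O([v]^4[w]^4)$. For any $\delta>0$, it is therefore a finite sum of products of bounded functions of $v$ and of $w$, plus an error smaller than $\delta[v]^7[w]^7$. By Eq.\ (\ref{lln}), the products contribute $O(1/N)$ to the mean absolute value of the last integrand on $\mathcal G$, and the error at most $C\delta/\sqrt N$. By dominated convergence in $s$, the last term of Eq.\ (\ref{rep}) is $o(N^{-1/2})$ in probability.

After multiplication by $\sqrt N$, the first term obeys the ordinary central limit theorem. The predictable covariations of the martingale terms are time integrals of Eq.\ (\ref{noise}), with $\mu_s$ in place of $f$. They converge to deterministic limits by Eq.\ (\ref{lln}). The compensator of the sum of the cubed absolute jumps is $O(N^{-1/2})$ on $\mathcal G$, which gives the Lindeberg condition. By the martingale central limit theorem \cite{EK86}, these terms have a Gaussian limit independent of the initial data. This is Eq.\ (\ref{cov}).

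\section{The elastic operator on an energy shell}
\label{aD}

On the unit sphere of the zero-momentum subspace, $W_1$ is bounded and self-adjoint in $L^2$. Let $\mathcal D(u)=-(u,W_1u)$. It has to be shown that $\mathcal D(u)\geq c\|u\|^2$ for $u$ of zero mean, where $c$ may depend on $N$. For $d=3$ this is the theorem of Carlen, Carvalho, and Loss \cite{CCL18}.

For $d=2$, let $\Pi_{il}$ be the average over the direction of $g_{il}$. A collision acts on this direction as the convolution with a probability density on the circle, so
\[
\mathcal D(u)\geq c\sum_{i<l}\int|g_{il}|\,|u-\Pi_{il}u|^2 .
\]
Identify the subspace with $\mathbb C^{N-1}$. The generators of the rotations of the $g_{il}$ span the imaginary symmetric matrices, and therefore generate the Lie algebra of the unitary group. A long enough product of the $\Pi_{il}$ is then the convolution with an integrable function on that group, and is a compact operator. Since the group is transitive on the sphere, only constants are invariant under all the $\Pi_{il}$. Compactness then gives $\|u\|^2\leq C\sum\|u-\Pi_{il}u\|^2$ for $u$ of zero mean.

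It remains to insert the weights $|g_{il}|$. At every point of the sphere, some $l$ has $|g_{1l}|\geq c$. If $|g_{12}|<\delta<c$, then $l\neq2$. Under $\Pi_{1l}$, $v_1$ is uniform on a circle of radius at least $c/2$, so the probability of $|g_{12}|<\delta$ is at most $C\delta$. Writing $u=(u-\Pi_{1l}u)+\Pi_{1l}u$ gives $\int_{|g_{12}|<\delta}u^2\leq C\mathcal D(u)+C\delta\|u\|^2$. Therefore
\[
\|u-\Pi_{12}u\|^2\leq C\delta^{-1}\mathcal D(u)+C\delta\|u\|^2 ,
\]
and similarly for the other pairs. Taking $\delta$ small proves the gap.

For the regularity of $U$, in either dimension, let $\Lambda$ be the square root of one minus the Laplacian of the sphere. Elastic collisions at fixed $\omega$ are orthogonal maps and commute with $\Lambda$. The rates $|g_{il}\cdot\omega|$ are uniformly Lipschitz, and by Calder\'on's theorem the commutator of $\Lambda$ with a Lipschitz function is bounded in $L^2$ \cite{Ta91}. Thus $[\Lambda,W_1]$ is bounded, and $W(\tau)=e^{i\tau\Lambda}W_1e^{-i\tau\Lambda}$ is Lipschitz in $\tau$ in operator norm. So is its inverse on functions of zero mean. As $\Sigma$ is smooth, $e^{i\tau\Lambda}U=-W(\tau)^{-1}e^{i\tau\Lambda}\Sigma$ is Lipschitz in $L^2$. This means that $U$ is in the domain of $\Lambda$, i.e., that its first derivatives are square integrable.

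\end{document}
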